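\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.02in]{geometry}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}

\title{Dimension determines almost every irreducible\\
representation of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
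Let \(\Phi\) be the root system of a complex simple Lie algebra, with rank
\(r\), Coxeter number \(h\), Weyl group \(W\), Cartan matrix \(C_\Phi\), and
invariant degrees \(d_1\leq\cdots\leq d_r\).  We prove that, outside an
exceptional set with a power saving, an irreducible representation is
determined by its dimension up to the group \(\Out(\Phi)\) of diagram
automorphisms.  The number of distinct dimensions up to \(X\) is therefore
asymptotic to
\[
 \frac{(2\pi)^{r/2}\sqrt{\det C_\Phi}}{|W|\,|\Out(\Phi)|}\,
 \frac{\prod_{i<r}\Gamma(1-d_i/h)}{\Gamma(1-1/h)^r}
 \Bigl(X\prod_i(d_i-1)!\Bigr)^{2/h}.
\]
More generally, we obtain an asymptotic formula for the number of integers
represented by any product \(F\) of rational linear forms for which
\(|F|\leq1\) has finite volume.  For such products this extends the
Stewart--Xiao theorem from two variables to any number of variables.  The
key is Proposition~\ref{prop:divisibility}, which matches the linear factors
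on the two sides of an equation \(F(x)=G(y)\).  We also count the distinct
dimensions for every semisimple Lie algebra.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11D45, 17B10; Secondary 11D57, 11E76, 11M41, 11P21, 22E46.

\noindent\textbf{Keywords.}
Representation growth; Witten zeta function; Weyl dimension formula;
decomposable form; paucity; integer points on curves.

\section{Introduction}

Let \(a_\Phi(m)\) be the number of irreducible representations of dimension
\(m\) of the complex simple Lie algebra with root system \(\Phi\).  These
numbers are the coefficients of the Witten zeta function \cite{Witten}
\[
 \zeta_\Phi(s)=\sum_{m\geq1}a_\Phi(m)m^{-s}.
\]
Their average size is now well understood.  The abscissa of convergence is
\(2/h\) \cite[Theorem~5.1]{LL}; see also \cite{HS}.  Matuzas evaluated the
leading residue, proving a conjecture of Au \cite{Au}, and obtained the law
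\(\sum_{m\leq X}a_\Phi(m)\sim\mathcal C_\Phi X^{2/h}\) with an explicit gamma
product \(\mathcal C_\Phi\) \cite[Theorem~2.1 and Corollary~7.1]{Matuzas}.
The summatory functions in types \(A_2\) and \(B_2\) are studied in
\cite{BBF,NMR}, the second pole in \cite{Matuzas2}, and the behavior at the
origin in \cite{AO}.

These results count representations.  They do not say how many integers
occur as dimensions, or how often two representations share one.  Diagram
automorphisms preserve dimension, and there are other coincidences: the
representations of \(\mathfrak{sl}_3\) with highest weights
\(2\omega_1+\omega_2\) and \(4\omega_1\) both have dimension \(15\).  In
answer to a question of Serre, L\"ubeck showed that infinitely many such
coincidences occur whenever the rank exceeds one \cite{Lubeck}.
Theorem~\ref{thm:main} shows that they are nevertheless rare in every type.
As a result, the leading residue also counts the distinct dimensions.

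By Weyl's formula, this is a problem about the values of a product of linear
forms in \(r\) variables.  For binary forms of degree at least three and
nonzero discriminant, the order of magnitude of the number of represented
integers goes back to Erd\H os and Mahler \cite{EM}.  After work of Hooley
\cite{Hooley}, Heath-Brown \cite{HB}, and others, Stewart and Xiao proved the
asymptotic formula \cite{SX}.  Their work contains the rank-two case of
Theorem~\ref{thm:main}.  It rests on bounds for rational points on the
surface \(F(x)=F(y)\).  In \(n\) variables, Thunder estimated the number of
solutions of \(|F(x)|\leq X\) for decomposable forms \cite{Thunder}.  To
count distinct values, one wants to show that \(F(x)=F(y)\neq0\) has
\(o(B^n)\) nontrivial solutions of height at most \(B\).  The divisor bound
gives only \(O(B^{n+\eps})\), and the dimension-growth bound for a
hypersurface in \(2n\) variables gives only \(O(B^{2n-2+\eps})\).

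Theorem~\ref{thm:boxes} saves a power of \(B\) when the linear factors are
rational, and Theorem~\ref{thm:forms} is the resulting asymptotic formula.
The closest result in many variables that we know is that of Wang and Xu
\cite{WX}, who combine divisibility with the Bombieri--Pila bound \cite{BP}
to treat equations \(\prod f(x_i)=\prod f(y_i)\), in which the variables are
separated.  The device of turning a divisibility condition on a form into a
small number of lattice conditions is classical; see, for example,
\cite{BS}.  As far as we know, Theorems~\ref{thm:main} and~\ref{thm:forms}
are new in three or more variables.  We do not treat forms with irrational
linear factors, and we have not tried to optimize the exponents.

\paragraph{Main idea of the proof.}
In the equation \(F(x)=G(y)\), fix the values of \(n-1\) independent linear
factors of \(G\).  Then \(y\) moves on a line, with parameter \(t\).  The
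primes dividing the fixed values confine \(x\) to a few lattices, and a
double count shows that on average these contain hardly more points than the
line.  Slicing each lattice along a shortest vector gives plane curves
\(f(t)=g(u)\).  Such a curve has few integer points unless it contains the
graph of a polynomial \(t=\varphi(u)\).  Since distinct fibers of a
polynomial are disjoint, while nonparallel lines meet, such graphs occur
only boundedly often in each lattice plane.  The solutions that remain lie
on straight lines with many integer points.  There each factor of \(G(y)\)
nearly divides a factor of \(F(x)\).  Interchanging \(F\) and \(G\) then
forces \(y\) to be one of a small number of linear functions of \(x\).

\section{Conventions and main theorems}
\label{sec:conventions}

Let \(\Phi\) be a reduced irreducible crystallographic root system of rank
\(r\), with invariant degrees \(d_1\leq\cdots\leq d_r=h\).  Let \(\Psi^+\)
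be the set of its \(N=rh/2\) positive coroots.  We identify the weight
lattice with \(\Z^r\) by means of the fundamental weights, and put
\(\rho=(1,\ldots,1)\).  For a dominant weight \(\lambda\),
\begin{equation}\label{eq:weyl}
 \dim V_\lambda=\frac{P(\lambda+\rho)}{K_\Phi},\qquad
 P(x)=\prod_{\beta\in\Psi^+}(x,\beta),\qquad
 K_\Phi=P(\rho)=\prod_{i=1}^r(d_i-1)!.
\end{equation}
The volume of \(\{x\in(0,\infty)^r:P(x)\leq K_\Phi\}\) is
\begin{equation}\label{eq:constant}
 \mathcal C_\Phi=\frac{(2\pi)^{r/2}\sqrt{\det C_\Phi}}{|W|}\,K_\Phi^{2/h}\,
 \frac{\prod_{i=1}^{r-1}\Gamma(1-d_i/h)}{\Gamma(1-1/h)^r};
\end{equation}
see \cite[Corollary~7.1 and its proof]{Matuzas}.  The group \(\Out(\Phi)\)
of Dynkin diagram automorphisms has order \(6\) for \(D_4\), order \(2\) for
\(A_r\) (\(r\geq2\)), \(D_r\) (\(r\geq5\)), and \(E_6\), and order \(1\)
otherwise.  Put
\[
 \mathcal D_\Phi(X)=\#\{m\leq X:a_\Phi(m)>0\},\qquad
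 \theta_\Phi=\frac2h\left(1-\frac1{4r^4}\right).
\]

\begin{theorem}\label{thm:main}
All but \(O(X^{\theta_\Phi})\) of the dominant weights \(\lambda\) with
\(\dim V_\lambda\leq X\) have trivial stabilizer in \(\Out(\Phi)\) and
satisfy, for every dominant weight \(\mu\),
\[
 \dim V_\mu=\dim V_\lambda
 \quad\Longleftrightarrow\quad
 \mu\in\Out(\Phi)\lambda.
\]
Moreover,
\begin{equation}\label{eq:main}
 \mathcal D_\Phi(X)=\frac{\mathcal C_\Phi}{|\Out(\Phi)|}X^{2/h}
 +O(X^{\theta_\Phi}).
\end{equation}
\end{theorem}

A \emph{split polynomial} in \(n\) variables is a nonconstant product
\[
 F=c\prod_iL_i^{e_i},\qquad c\in\Q^\times,\quad e_i\geq1,
\]
where the \emph{factors} \(L_i\in\Z[x_1,\ldots,x_n]\) are primitive, of
degree one, and pairwise nonproportional.  We write \(L^0\) for the linear
part of a factor \(L\).  We call \(F\) \emph{nondegenerate} if, for every
nonzero \(v\in\Q^n\), at least two of the numbers \(L_i^0(v)\) are nonzero.
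The linear parts then span the dual of \(\Q^n\).

A \emph{split form} is a homogeneous split polynomial.  Let \(F\) be one, of
degree \(D\), and put \(\Aut(F)=\{g\in\GL_n(\Q):F\circ g=F\}\).  For a
subspace \(E\) of the dual of \(\Q^n\), set
\[
 D(E)=\sum_{L_i\in E}e_i,\qquad
 \kappa(F)=\min_E\frac{D\dim E}{D(E)}-n,
\]
where the minimum is over proper subspaces with \(D(E)>0\).  A point
\(x\in\Z^n\) with \(F(x)\neq0\) is \emph{exceptional} if its stabilizer in
\(\Aut(F)\) is nontrivial, or if \(F(y)=F(x)\) for some \(y\in\Z^n\) outside
\(\Aut(F)x\).  A subset of \(\Z^n\) is \emph{periodic} if it is a union of
residue classes to some modulus.

\begin{theorem}\label{thm:forms}
Let \(F\) be a split form of degree \(D\) in \(n\geq2\) variables, with
integer coefficients and with \(\vol\{|F|\leq1\}<\infty\).  Then \(\Aut(F)\)
is finite and \(\kappa(F)>0\).  Put
\[
 \theta=\frac1D\left(n-\frac{\min\{1,\kappa(F)\}}{4n^3}\right).
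\]
There are \(O(X^\theta)\) exceptional points with \(|F(x)|\leq X\).  For
every nonempty periodic set \(S\subseteq\Z^n\),
\begin{equation}\label{eq:forms}
 \#\bigl(F(S)\cap(0,X]\bigr)
 =w_S\vol\{0<F\leq1\}\,X^{n/D}+O(X^\theta).
\end{equation}
Here \(w_S\in\Q_{>0}\) is the mean of the periodic function on \(\Z^n\) that
equals \(1/\#\{g\in\Aut(F):gx\in S\}\) for \(x\in S\) and vanishes elsewhere.
\end{theorem}

Both results come from a count in boxes.  A box \(\prod_k[-B_k,B_k]\) has
\emph{sides} \(B_k\) and \emph{size} \(\prod_kB_k\).  It is \emph{adapted}
to a split polynomial if, for each factor, the variables occurring in that
factor all have the same side.  Cubes are always adapted; other boxes are
needed only for semisimple algebras.

\begin{theorem}\label{thm:boxes}
Let \(F\) and \(G\) be nondegenerate split polynomials in \(n\geq2\)
variables.  Let \(\mathcal B\) and \(\mathcal B'\) be boxes adapted to \(F\)
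and \(G\), respectively, with sizes at most \(V\) and all sides at least
\(B\geq2\).  Then all but
\[
 O_{F,G,\eps}\bigl(V^{1+\eps}B^{-1/(2n^2)}\bigr)
\]
of the integer solutions of
\begin{equation}\label{eq:equal}
 F(x)=G(y)\neq0,\qquad x\in\mathcal B,\quad y\in\mathcal B',
\end{equation}
satisfy \(y=g(x)\) for a rational affine map \(g\) with \(G\circ g=F\).
\end{theorem}

Any such \(g\) is invertible, because the linear parts of the factors of
\(F\) span.  If \(F\) and \(G\) are forms, then every factor of \(G\)
vanishes at \(g(0)\), so \(g\) is linear.

Throughout, \(|x|\) is the maximum norm.  Implied constants may depend on the
polynomials, root systems, and periodic sets under discussion, and on
\(\eps>0\), whose value may change from line to line.  We use three
elementary bounds.  First, a nonzero polynomial of bounded degree has
\(O(V/B)\) integer zeros in a box as above, uniformly in its coefficients.
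Second, if \(F\) is nondegenerate with integer coefficients, then
\begin{equation}\label{eq:divisor}
 \#\{x\in\Z^n:F(x)=m\}\ll|m|^\eps\qquad(m\neq0),
\end{equation}
since \(x\) is determined by the values of the factors, and these divide
\(m\).  Third, the number of positive integers up to \(Z\) all of whose
prime factors divide \(m\neq0\) is at most
\begin{equation}\label{eq:rankin}
 Z^\eps\prod_{p\mid m}(1-p^{-\eps})^{-1}\ll(Z|m|)^\eps.
\end{equation}

\section{Plane curves and polynomial graphs}
\label{sec:curves}

The one deep Diophantine input is the Bombieri--Pila bound for rectangles
\cite[Theorem~1]{BHB}.  If \(R\in\Z[u,t]\) is absolutely irreducible and
\(U,Y\geq2\), then \(R\) has
\begin{equation}\label{eq:BP}
 O_{\deg R,\eps}\left((UY)^\eps
 \exp\frac{\log U\log Y}{\log T}\right)
\end{equation}
integer zeros with \(|u|\leq U\) and \(|t|\leq Y\).  Here \(T\) is the
maximum of \(U^iY^j\) over the monomials \(u^it^j\) occurring in \(R\).  The
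implied constant does not depend on the coefficients.

\begin{lemma}\label{lem:curves}
Let \(R\in\Q[u,t]\) be irreducible over \(\Q\) and of bounded degree.  The
number of its integer zeros with \(|u|\leq U\) and \(|t|\leq Y\) is
\(O((UY)^\eps U^{1/2})\) if \(\deg_tR\geq2\), and
\(O((UY)^\eps Y^{1/2})\) if \(\deg_uR\geq2\).
\end{lemma}

\begin{proof}
If \(R\) is absolutely irreducible, use \eqref{eq:BP} with \(T\geq Y^2\) or
\(T\geq U^2\).  Otherwise every rational zero lies on two distinct conjugate
components, and B\'ezout's theorem leaves \(O(1)\) zeros.
\end{proof}

The first estimate does not apply to graphs \(t=\varphi(u)\).  The next
lemma limits how often these occur.

\begin{lemma}\label{lem:planes}
Let \(F\) be a nondegenerate split polynomial, and let \(x_0,v_1,v_2\in\Q^n\)
with \(v_1,v_2\) independent.  Let \(f\in\Q[t]\) be nonzero, split over
\(\Q\), and have at least two distinct roots.  Then there are
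\(O_{\deg F}(1)\) values \(s\in\Q\) for which
\begin{equation}\label{eq:composition}
 F(x_0+uv_1+sv_2)=f(\varphi(u))
\end{equation}
holds identically in \(u\) for some nonconstant \(\varphi\in\Q[u]\).
\end{lemma}

\begin{proof}
Write \(f=a\prod_{j=1}^J(t-\tau_j)^{f_j}\), with distinct \(\tau_j\) and
\(J\geq2\).  We may assume that \(\ell=\deg f\) is at most \(\deg F\).  Put
\(I=\{i:L_i^0(v_1)\neq0\}\) and
\[
 \Theta(u,s)=F(x_0+uv_1+sv_2)=A(s)\prod_{i\in I}(u-\alpha_i(s))^{e_i},
\]
where \(A\in\Q[s]\) and each \(\alpha_i\in\Q[s]\) has degree at most one.

Suppose that \eqref{eq:composition} holds at \(s\), and let \(b\) be the
leading coefficient of \(\varphi\).  Then \(A(s)=ab^\ell\).  Each
\(\varphi-\tau_j\) divides \(\Theta(\,\cdot\,,s)\), so
\[
 \varphi(u)-\tau_j=bR_j(u,s),\qquad
 R_j(u,s)=\prod_{i\in I}(u-\alpha_i(s))^{k_{ij}},
\]
for integers \(0\leq k_{ij}\leq\deg F\), with each \(R_j\) nonconstant.
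Eliminating \(b\) gives
\begin{equation}\label{eq:identities}
 A\,(R_1-R_j)^\ell=a(\tau_j-\tau_1)^\ell\quad(2\leq j\leq J),\qquad
 A\prod_jR_j^{f_j}=\Theta
\end{equation}
at this value of \(s\), identically in \(u\).

There are boundedly many matrices \((k_{ij})\), and for each of them the
equations \eqref{eq:identities} have bounded degree in \(s\).  It therefore
suffices to show that they cannot all hold in \(\Q[u,s]\).  If they did,
then \(A\) and all \(R_1-R_j\) with \(j\geq2\) would be nonzero constants.
The zero sets of \(R_1\) and \(R_j\), which are nonempty unions of rational
lines, would be disjoint.  Every line of \(R_1\) would thus be parallel to
every line of \(R_j\).  Since \(J\geq2\), the last equation in
\eqref{eq:identities} would make the zero set of \(\Theta\) a finite union
of parallel lines.  Their direction would give a nonzero vector in
\(\Q v_1+\Q v_2\) annihilated by every \(L_i^0\), contrary to nondegeneracy.
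\end{proof}

\section{Divisibility between the linear factors}
\label{sec:divisibility}

In this section and the next we keep the hypotheses of
Theorem~\ref{thm:boxes}, and \emph{solution} means an integer solution of
\eqref{eq:equal}.  After multiplying \(F\) and \(G\) by a common integer, we
may assume that their constants \(c\) are integers.  Their values on the
boxes are \(O(V^{O(1)})\).  By \eqref{eq:divisor}, each \(x\) and each \(y\)
belongs to \(O(V^\eps)\) solutions.

\begin{proposition}\label{prop:divisibility}
Let \(M\) be a factor of \(G\), and let \(1\leq H\leq B^{1/2}\).  All but
\begin{equation}\label{eq:divisibility-error}
 O\Bigl(V^{1+\eps}\bigl(B^{-1/(2n)}+H^{-1/(n-1)}\bigr)\Bigr)
\end{equation}
solutions satisfy \(M(y)\mid aL(x)\) for some factor \(L\) of \(F\) and some
integer \(a\) with \(1\leq a\ll H\).
\end{proposition}

\begin{proof}
\emph{Step 1: restriction of \(y\) to a line.}
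Choose factors \(M_1,\ldots,M_n=M\) of \(G\) with independent linear parts,
and use
\[
 z=(M_1(y),\ldots,M_{n-1}(y)),\qquad t=M(y)
\]
as affine coordinates for \(y\).  At a solution they are nonzero integers.
Let \(Y\geq B\) be the common side of the variables occurring in \(M\), so
that \(|t|\ll Y\).  Since \(\mathcal B'\) is adapted, each side belongs to
exactly as many of the \(M_k\) as it does variables.  Hence \(z\) takes
\(O(V/Y)\) values.

Write \(G(y)=f_z(t)\).  By nondegeneracy, \(G\) has a second factor
depending on \(t\), say \(\gamma t+\delta(z)\) with \(\gamma\neq0\).  The
affine function \(\delta\) is not zero, because this factor is not
proportional to \(M\).  We discard the \(O(V^{1+\eps}/B)\) solutions with
\(\delta(z)=0\).  For the others, \(f_z\) is a nonzero split polynomial with
at least two distinct roots.

\smallskip
\emph{Step 2: restriction of \(x\) to a lattice coset.}
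Let \(\mathcal P(z)\) be the set of primes that divide
\(z_1\cdots z_{n-1}\) but not the constant \(c\) of \(F\).  At a solution,
each \(p\in\mathcal P(z)\) divides \(L_{\iota(p)}(x)\) for some index
\(\iota(p)\).  For a given map \(\iota\), the congruences
\[
 L_{\iota(p)}(x)\equiv0\pmod p\qquad(p\in\mathcal P(z))
\]
define either the empty set or a coset of a lattice \(\Lambda\) of finite
index in \(\Z^n\).  There are \(O(V^\eps)\) maps \(\iota\) for each \(z\).
Let \(\mathcal I\) be the set of pairs \((z,\iota)\) arising from the
remaining solutions.  Then
\begin{equation}\label{eq:pairs}
 |\mathcal I|\ll V^{1+\eps}/Y.
\end{equation}

Fix a pair in \(\mathcal I\), and a point \(x_0\in\mathcal B\) of its coset
with \(F(x_0)\neq0\).  Let \(\|\cdot\|\) be the norm with unit ball
\(\mathcal B\).  By reduction theory \cite{Cassels}, \(\Lambda\) has a basis
with
\[
 \|v_1\|\leq\cdots\leq\|v_n\|,\qquad
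 \Bigl\|\sum_ku_kv_k\Bigr\|\gg_n\max_k|u_k|\,\|v_k\|.
\]
Put
\[
 U_k=\max\{1,\|v_k\|^{-1}\},\qquad \mathcal U=U_1\cdots U_n.
\]
Then \(V\geq U_1\geq\cdots\geq U_n\geq1\), and every point of the coset in
\(\mathcal B\) is \(x_0+\sum u_kv_k\) with integers \(|u_k|\ll U_k\).

\smallskip
\emph{Step 3: the average size of the cosets.}
Consider the points \(x_0+\sum u_kv_k\) with
\(0\leq u_k<\lceil U_k\rceil+\deg F\) when \(\|v_k\|<1\), and \(u_k=0\)
otherwise.  They lie in a fixed dilate \(C\mathcal B\).  As a function of
the free \(u_k\), the polynomial \(F\) is nonzero, since \(F(x_0)\neq0\).  A
nonzero polynomial of degree at most \(D\) is nonzero at no fewer than
\(\prod(n_k-D)\) points of a grid with \(n_k>D\) points in the \(k\)th
direction, by induction on the number of variables.  The coset therefore
contains at least \(\mathcal U\) points of \(C\mathcal B\) at which
\(F\neq0\).

Conversely, let \(x\in C\mathcal B\) be an integer point with \(F(x)\neq0\).
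If \(x\) lies in the coset of \((z,\iota)\), then every prime factor of
every \(z_k\) divides \(F(x)\).  By \eqref{eq:rankin}, this holds for
\(O(V^\eps)\) pairs.  Counting incidences in two ways gives
\(\sum_{\mathcal I}\mathcal U\ll V^{1+\eps}\).  Together with
\eqref{eq:pairs} and H\"older's inequality, this yields
\begin{equation}\label{eq:holder}
 \sum_{\mathcal I}\mathcal U^{1-\vartheta}\ll V^{1+\eps}Y^{-\vartheta}
 \qquad(0\leq\vartheta\leq1).
\end{equation}

\smallskip
\emph{Step 4: components that are not graphs.}
Fix a pair in \(\mathcal I\) and integers \(u_2,\ldots,u_n\) for which there
is a solution.  With \(u=u_1\), the equation becomes
\begin{equation}\label{eq:curve}
 f_z(t)-F(x_0+uv_1+u_2v_2+\cdots+u_nv_n)=0,
 \qquad |u|\ll U_1,\quad|t|\ll Y.
\end{equation}
The second term is nonconstant in \(u\), since it is not zero and some
\(L_i^0(v_1)\) is nonzero.  The leading coefficient in \(t\) is a constant.
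Hence each irreducible factor over \(\Q\) either has degree at least two in
\(t\), or is a constant multiple of \(t-\varphi(u)\) with
\(\varphi\in\Q[u]\) nonconstant.  We call a component of the second kind a
\emph{graph}.

There are \(O(\mathcal U/U_1)\) choices of \(u_2,\ldots,u_n\).  By
Lemma~\ref{lem:curves}, the components that are not graphs contribute
\[
 \ll V^\eps\,\mathcal U\,U_1^{-1/2}\leq V^\eps\,\mathcal U^{1-1/(2n)}
\]
solutions.  By \eqref{eq:holder}, their total over \(\mathcal I\) is
\(O(V^{1+\eps}B^{-1/(2n)})\).

\smallskip
\emph{Step 5: graphs with few solutions.}
Call a graph \emph{rich} if \(\deg\varphi=1\) and it carries more than
\(Y/H\) solutions.  If \(\deg\varphi\geq2\), Lemma~\ref{lem:curves} allows
only \(O(V^\eps Y^{1/2})\) solutions, and \(Y^{1/2}\leq Y/H\).  A graph that
is not rich therefore carries \(O(V^\eps\min\{U_1,Y/H\})\) solutions.

For fixed \(u_3,\ldots,u_n\), Lemma~\ref{lem:planes} shows that
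\eqref{eq:curve} contains a graph for only \(O(1)\) values of \(u_2\).  So a
pair in \(\mathcal I\) has \(O(\Pi)\) graphs, where \(\Pi=U_3\cdots U_n\).
Put \(\vartheta=1/(n-1)\).  From \(\Pi\leq U_2^{n-2}\) we get
\(\Pi^\vartheta\leq U_2^{1-\vartheta}\), and hence
\[
 \Pi\min\{U_1,Y/H\}
 \leq\Pi\,U_1^{1-\vartheta}(Y/H)^\vartheta
 \leq\mathcal U^{1-\vartheta}(Y/H)^\vartheta.
\]
By \eqref{eq:holder}, the graphs that are not rich contribute
\(O(V^{1+\eps}H^{-1/(n-1)})\) solutions in all.

\smallskip
\emph{Step 6: rich graphs.}
Every remaining solution \((x,y)\) lies on a rich graph.  This is an affine
line in \(\Q^n\times\Q^n\) on which \(F\) and \(G\) agree and \(t\) is
nonconstant.  It carries more than \(Y/H\geq1\) solutions, with distinct
values \(|t|\ll Y\).  Two of them therefore differ by an integer vector
\((v,w)\) with \(0<|M^0(w)|\ll H\).  We have
\[
 F(x+\xi v)=G(y+\xi w)\qquad(\xi\in\Q).
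\]
The right side vanishes at \(\xi=-M(y)/M^0(w)\).  So some factor \(L\) of
\(F\) vanishes at the corresponding point \(x+\xi v\), which means that
\[
 M^0(w)L(x)=L^0(v)M(y).
\]
This proves the assertion with \(a=|M^0(w)|\).
\end{proof}

\section{Matching of the factors and proof of Theorem~\ref{thm:boxes}}
\label{sec:matching}

Apply Proposition~\ref{prop:divisibility} to every factor of \(G\).  Then
interchange the two polynomials and apply it to every factor of \(F\).
Outside a set of size \eqref{eq:divisibility-error}, a solution has the
following property: for each factor \(M\) of \(G\) there are a factor \(L\)
of \(F\), a factor \(M'\) of \(G\), and integers \(1\leq a,b\ll H\) with
\begin{equation}\label{eq:chain}
 M(y)\mid aL(x),\qquad L(x)\mid bM'(y).
\end{equation}

Suppose that \(M'\neq M\).  Then \(M(y)\mid abM'(y)\).  Fix \(a,b,M,M'\),
and use coordinates \((z,t)\) as in Step~1 above, with \(t=M(y)\).  If
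\(M\) and \(M'\) have independent linear parts, take \(M'(y)\) as one of the
coordinates of \(z\).  If not, then \(kM+k'M'=k''\) for fixed integers with
\(k''\neq0\), and \(t\mid abk''\).  In both cases, for each of the
\(O(V/B)\) values of \(z\), the integer \(t\) divides a given nonzero
integer of size \(O(V^{O(1)})\).  So there are \(O(V^{1+\eps}H^2/B)\)
solutions for which \(M'\neq M\) occurs, and we discard them.

Now \(M'=M\) in \eqref{eq:chain}.  Write \(aL(x)=kM(y)\) and
\(bM(y)=k'L(x)\).  Then \(kk'=ab\), so
\[
 M(y)=\frac akL(x),
\]
with \(O(H^{2+\eps})\) possibilities for the pair \((a/k,L)\).  Use this for
\(n\) factors of \(G\) with independent linear parts.  It follows that
\(y=g(x)\), where \(g\) belongs to a set of \(O(H^{2n+\eps})\) rational
affine maps that does not depend on the solution.  If \(G\circ g\neq F\),
then \(x\) is a zero of the nonzero polynomial \(G\circ g-F\), so this \(g\)
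accounts for \(O(V/B)\) solutions.

The number of solutions not of the required form is therefore
\[
 \ll V^{1+\eps}\bigl(B^{-1/(2n)}+H^{-1/(n-1)}+H^{2n}B^{-1}\bigr).
\]
Take \(H=B^{1/(2n+1)}\).  Each of \(2n\), \((n-1)(2n+1)\), and \(2n+1\) is
at most \(2n^2\), and Theorem~\ref{thm:boxes} follows.\qed

\section{Truncation of the cusps and proof of Theorem~\ref{thm:forms}}
\label{sec:cusps}

Let \(F\) satisfy the hypotheses of Theorem~\ref{thm:forms}, and write
\(\kappa=\kappa(F)\).

\begin{lemma}\label{lem:structure}
We have \(\kappa>0\).  There is no decomposition of the dual of \(\Q^n\)
into two or more nonzero direct summands such that each factor of \(F\) lies
in a summand.  The form \(F\) is nondegenerate, every element of
\(\GL_n(\Q)\) preserving each line \(\Q L_i\) is a scalar, and \(\Aut(F)\)
is finite.
\end{lemma}

\begin{proof}
Suppose that \(D(E)\geq Dj/n\) for a subspace \(E\) of dimension \(j\), with
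\(0<j<n\).  Choose linear coordinates \((x',x'')\) such that those in \(x'\)
form a basis of \(E\).  For \(R\geq1\) and a small constant \(c_0>0\),
define \(b\) by \(b^D=c_0R^{D(E)}\).  On the set
\[
 b/R\leq|x'|\leq2b/R,\qquad b\leq|x''|\leq2b
\]
we have \(|F|\ll b^DR^{-D(E)}=c_0\), and hence \(|F|\leq1\).  Its volume is
\(\gg R^{nD(E)/D-j}\geq1\).  The sets with \(R=1,8,8^2,\ldots\) are
disjoint, which contradicts the finiteness of the volume.  Thus
\(D(E)<D\dim E/n\) for every proper nonzero \(E\), and \(\kappa>0\).

Adding these inequalities over the summands of a decomposition as in the
statement would give \(D<D\).  If a nonzero vector were annihilated by all
factors but at most one, then its annihilator and a suitable complementary
line would be such a decomposition.  So would the eigenspaces of a nonscalar
map preserving each \(\Q L_i\).  Finally, \(\Aut(F)\) permutes the lines
\(\Q L_i\), and the kernel of this action is contained in \(\{\pm1\}\).
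\end{proof}

The next estimate is a dyadic argument of the kind used in
\cite{LL,Thunder} and \cite[Lemma~3.1]{Matuzas}.

\begin{lemma}\label{lem:tail}
Fix \(0<\kappa'<\kappa\).  For \(B\geq T\geq1\), the set
\[
 \{x\in\R^n:0<|F(x)|\leq T^D,\ |x|>B\}
\]
has volume \(O(T^n(B/T)^{-\kappa'})\), and the same bound holds for the
number of its integer points.
\end{lemma}

\begin{proof}
Given \(x\) in the set, choose factors \(L_{i_1},\ldots,L_{i_n}\)
successively, each minimizing \(|L_i(x)|\) among the factors outside the
span of its predecessors.  Let \(E_k\) be the span of the first \(k\), and
put \(D_k=D(E_k)\) and \(b_k=|L_{i_k}(x)|\).  Then
\[
 0<b_1\leq\cdots\leq b_n,\qquad b_n\gg|x|,\qquad
 \prod_kb_k^{D_k-D_{k-1}}\ll|F(x)|\leq T^D.
\]
With \(\sigma=(n+\kappa')/D\), it follows that
\begin{equation}\label{eq:dyadic}
 \prod_kb_k\ll T^{\sigma D}\prod_kb_k^{1-\sigma(D_k-D_{k-1})}
 =T^{n+\kappa'}b_n^{-\kappa'}
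 \prod_{k<n}\left(\frac{b_k}{b_{k+1}}\right)^{k-\sigma D_k}.
\end{equation}
All the exponents \(k-\sigma D_k\) in the last product are positive, since
\(\kappa'<\kappa\).

Fix the chosen factors and restrict each \(b_k\) to a dyadic interval.  The
resulting piece has volume \(O(\prod b_k)\).  It also has \(O(\prod b_k)\)
integer points, because at those points the \(b_k\) are positive integers.
Summing \eqref{eq:dyadic} over the dyadic ranges of the ratios and of
\(b_n\gg B\) gives convergent geometric series and the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Put
\[
 T=X^{1/D},\qquad \eta=\frac1{2n^2(n+1)}>\frac1{4n^3},\qquad B=T^{1+\eta}.
\]
By Lemma~\ref{lem:tail} and \eqref{eq:divisor}, there are
\(O(T^{n-\eta\kappa+\eps})\) integer points \(x\) with \(0<|F(x)|\leq X\)
whose value is attained at an integer point outside \([-B,B]^n\).  Any other
exceptional point with \(|F(x)|\leq X\) lies in this cube, together with all
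integer points having the same value.  The points of the cube with
nontrivial stabilizer number \(O(B^{n-1})\).  By Theorem~\ref{thm:boxes}
with \(G=F\) and \(V=B^n\), the remaining exceptional points number
\[
 \ll B^{n-1/(2n^2)+\eps}\ll T^{n-\eta+\eps}.
\]
For small \(\eps\), all three bounds are \(O(X^\theta)\).

Let \(w\) be a periodic function on \(\Z^n\) with mean \(\overline w\).  By
Davenport's lemma \cite{Davenport}, the sum of \(w\) over a semialgebraic
subset of \([-B,B]^n\) of bounded complexity equals \(\overline w\) times
its volume, up to \(O(B^{n-1})\).  Together with Lemma~\ref{lem:tail}, this
gives
\begin{equation}\label{eq:lattice-count}
 \sum_{\substack{x\in\Z^n\\0<F(x)\leq X}}w(x)
 =\overline w\,\vol\{0<F\leq1\}\,X^{n/D}+O_w(X^\theta).
\end{equation}
Finally,
\[
 \#\bigl(F(S)\cap(0,X]\bigr)
 =\sum_{\substack{x\in S\\0<F(x)\leq X}}\frac1{\#\{y\in S:F(y)=F(x)\}}.
\]
Unless \(x\) is exceptional, the denominator equals
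\(\#\{g\in\Aut(F):gx\in S\}\).  This is periodic in \(x\), because
\(\Aut(F)\) is a finite group of rational matrices.  Now
\eqref{eq:lattice-count} proves \eqref{eq:forms}.
\end{proof}

\section{Symmetries of the Weyl polynomial and proof of
Theorem~\ref{thm:main}}
\label{sec:weyl}

In type \(A_1\) every positive integer is a dimension exactly once and
\(\mathcal C_\Phi=1\).  Assume from now on that \(r\geq2\).  We apply
Theorem~\ref{thm:forms} to \(P^2\); the volume hypothesis holds by
\eqref{eq:constant} and the \(W\)-invariance of \(|P|\).

\begin{lemma}\label{lem:weyl}
We have \(\kappa(P^2)=\kappa(P)\geq1\) and
\(\Aut(P^2)=W\rtimes\Out(\Phi)\).
\end{lemma}

\begin{proof}
The coroots in a proper subspace \(E\) form a proper parabolic subsystem.
If its components have ranks \(r_a\) and Coxeter numbers \(h_a\), it has
\(\sum r_ah_a/2\leq h'\dim E/2\) positive elements.  Here \(h'\) is the
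largest Coxeter number of a proper connected subdiagram:
\begin{center}
\begin{tabular}{@{}lcccccccc@{}}
\toprule
Type&\(A_r\)&\(B_r,C_r\)&\(D_r\ (r\geq4)\)&\(G_2\)&\(F_4\)&\(E_6\)&\(E_7\)&\(E_8\)\\
\midrule
\(h\)&\(r+1\)&\(2r\)&\(2r-2\)&6&12&12&18&30\\
\(h'\)&\(r\)&\(2r-2\)&\(2r-4\)&2&6&8&12&18\\
\bottomrule
\end{tabular}
\end{center}
In every case \(\kappa(P)\geq r(h/h'-1)\geq1\).  Squaring a form does not
change \(\kappa\).

The group \(\Aut(P^2)\) contains \(W\rtimes\Out(\Phi)\) and is finite.  It
therefore preserves an inner product.  Since \(W\) acts irreducibly, this is
a multiple of the usual one.  An element \(g\) permutes the reflecting
hyperplanes, so after multiplication by an element of \(W\) it preserves the
dominant chamber.  It then sends each simple coroot \(\beta\) to
\(c\beta'\), where \(\beta'\) is a simple coroot and \(c\) is a positive
rational number.  Since \(g\) is an isometry,
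\(c^2\in\{1,2^{\pm1},3^{\pm1}\}\), and so \(c=1\).  An isometry permuting
the simple coroots is a diagram automorphism.
\end{proof}

By \eqref{eq:weyl}, the condition \(\dim V_\lambda\leq X\) reads
\(P(\lambda+\rho)^2\leq(K_\Phi X)^2\).  With \(n=r\) and \(D=rh\), the error
term in Theorem~\ref{thm:forms} is \(O(X^{\theta_\Phi})\).  An element of
\(W\rtimes\Out(\Phi)\) carrying one strictly dominant weight to another lies
in \(\Out(\Phi)\), and \(\Out(\Phi)\) fixes \(\rho\).  Hence \(\lambda\) has
both properties in Theorem~\ref{thm:main} whenever \(\lambda+\rho\) is not
exceptional for \(P^2\).  This proves the first assertion.

Every \(x\in\Z^r\) with \(P(x)\neq0\) is \(W\)-conjugate to some
\(\lambda+\rho\).  Thus \(\mathcal D_\Phi(X)\) is the number of values of
\(P^2\) on \(\Z^r\) in \((0,(K_\Phi X)^2]\).  All automorphisms preserve
\(S=\Z^r\), so \(w_S=1/(|W|\,|\Out(\Phi)|)\).  Also
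\[
 \vol\{0<P^2\leq(K_\Phi X)^2\}=|W|\,\mathcal C_\Phi X^{2/h}.
\]
Substitution in \eqref{eq:forms} gives \eqref{eq:main}.\qed

\section{Consequences, extensions, and examples}
\label{sec:consequences}

\subsection{The coefficients of the Witten zeta function}

\begin{corollary}\label{cor:moments}
For every real \(j>0\),
\[
 \sum_{m\leq X}a_\Phi(m)^j
 =|\Out(\Phi)|^{j-1}\mathcal C_\Phi X^{2/h}+O_j(X^{\theta_\Phi+\eps}).
\]
The series \(\sum_{a_\Phi(m)>0}m^{-s}\) continues meromorphically to
\(\Re s>\theta_\Phi\).  Its only pole there is a simple pole at \(2/h\),
with residue \(|\Out(\Phi)|^{-1}\Res_{s=2/h}\zeta_\Phi(s)\).
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, \(a_\Phi(m)\in\{0,|\Out(\Phi)|\}\) for all but
\(O(X^{\theta_\Phi})\) integers \(m\leq X\).  On the other integers use
\eqref{eq:divisor}; then \eqref{eq:main} gives the moments.  The
continuation follows from \eqref{eq:main} by partial summation, and
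\(\Res_{s=2/h}\zeta_\Phi(s)=2\mathcal C_\Phi/h\) by the case \(j=1\).
\end{proof}

\subsection{Compact groups that are not simply connected}

\begin{corollary}\label{cor:isogeny}
Let \(\mathsf G\) be a compact connected simple Lie group with root system
\(\Phi\), of rank at least two, whose maximal torus has character lattice
\(\Lambda\subseteq\Z^r\).  Let \(\nu\) be the density in \(\Z^r\) of
\(\bigcup_{\sigma\in\Out(\Phi)}\sigma\Lambda\).  The number of distinct
dimensions up to \(X\) of irreducible representations of \(\mathsf G\) is
\[
 \frac{\nu\,\mathcal C_\Phi}{|\Out(\Phi)|}X^{2/h}+O(X^{\theta_\Phi}).
\]
In particular, \(\nu=1/\det C_\Phi\) for the adjoint group.
\end{corollary}

\begin{proof}
Since \(\Lambda\) contains the root lattice, \(\rho+\Lambda\) is
\(W\)-stable.  The dimensions are therefore the nonzero values of
\(|P|/K_\Phi\) on \(S=\rho+\bigcup_\sigma\sigma\Lambda\).  This set is
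stable under \(\Aut(P^2)\), so \(w_S=\nu/(|W|\,|\Out(\Phi)|)\) in
\eqref{eq:forms}.
\end{proof}

\subsection{Semisimple Lie algebras}

Let \(\mathcal D_{\mathfrak g}(X)\) count the distinct dimensions up to
\(X\) of the irreducible representations of a nonzero complex semisimple Lie
algebra \(\mathfrak g\).  If \(\mathfrak{sl}_2\) is an ideal, every positive
integer occurs.  In the other cases scalings produce new coincidences.  For
\(\mathfrak{sl}_3\oplus\mathfrak{sl}_3\), for instance, one has
\(P(2x)P(x')=P(x)P(2x')\).  These affect only the leading constant.

\begin{theorem}\label{thm:semisimple}
Suppose that \(\mathfrak g\) has no ideal isomorphic to \(\mathfrak{sl}_2\).
Let \(h\) be the least Coxeter number of its simple ideals, and let \(k\) be
the number of simple ideals attaining it.  There is \(c_{\mathfrak g}>0\)
such that
\[
 \mathcal D_{\mathfrak g}(X)\sim c_{\mathfrak g}X^{2/h}(\log X)^{k-1}.
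\]
\end{theorem}

\begin{proof}
Put \(s_0=2/h\) and \(\mathcal L=X^{s_0}(\log X)^{k-1}\).  Write
\(\mathfrak g=\mathfrak g_1\oplus\cdots\oplus\mathfrak g_k\oplus\mathfrak g'\),
where the \(\mathfrak g_a\) are the simple ideals with Coxeter number \(h\).
Attach \(P_a,K_a,r_a,N_a\) to \(\mathfrak g_a\) as in
Section~\ref{sec:conventions}, so that \(s_0N_a=r_a\geq2\).  For
\(x=(x_1,\ldots,x_k)\in\prod_a\Z^{r_a}=\Z^n\), put
\(F(x)=\prod_aP_a(x_a)/K_a\).  This is a nondegenerate split form.  Let
\(\mathcal E\) be the set of irreducible dimensions of \(\mathfrak g'\).
Its simple ideals have larger Coxeter numbers, so
\(\sum_{e\in\mathcal E}e^{-s_0}<\infty\).  The dimensions for
\(\mathfrak g\) are the nonzero numbers \(e|F(x)|\) with \(e\in\mathcal E\).

We use the following consequence of partial summation.  Suppose that
\(S_a\subseteq\Z^{r_a}\) has \((c_a+o(1))Y^{s_0}\) points with
\(0<|P_a|/K_a\leq Y\), for each \(a\).  Then
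\begin{equation}\label{eq:convolution}
 \#\Bigl\{x\in\prod_aS_a:0<|F(x)|\leq X\Bigr\}
 =\left(\frac{s_0^{k-1}c_1\cdots c_k}{(k-1)!}+o(1)\right)\mathcal L.
\end{equation}
Likewise, upper bounds \(c_aY^{s_0}\) valid for all \(Y\geq1\) give the
upper bound \(O(c_1\cdots c_k\mathcal L)\).

\smallskip
\emph{Truncation.}
The content of an integer vector is the greatest common divisor of its
coordinates.  For \(E\geq1\), let \(\mathcal X_E\) be the set of pairs
\((e,x)\in\mathcal E\times\Z^n\) such that \(0<e|F(x)|\leq X\), \(e\leq E\),
and every \(x_a\) has content at most \(E\).  Let \(\mathcal D_E(X)\) be the
number of values \(e|F(x)|\) on \(\mathcal X_E\).  Multiplying \(x_a\) by
\(t\) multiplies \(F\) by \(t^{N_a}\), so
\[
 0\leq\mathcal D_{\mathfrak g}(X)-\mathcal D_E(X)
 \ll\Bigl(\sum_{e\in\mathcal E,\,e>E}e^{-s_0}+\sum_{t>E}t^{-2}\Bigr)
 \mathcal L,
\]
uniformly in \(E\).  As \(\mathcal D_E\) increases with \(E\), it suffices
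to prove that \(\mathcal D_E(X)/\mathcal L\) has a finite positive limit for
each \(E\).  Fix \(E\) from now on.

\smallskip
\emph{Linear coincidences.}
Suppose that \(e'F\circ g=\pm eF\) with \(g\in\GL_n(\Q)\).  Then \(g\)
permutes the lines spanned by the factors of \(F\).  By
Lemma~\ref{lem:structure}, applied to each \(P_a\), it permutes the blocks
\(\Q^{r_a}\), and on each block it is a rational multiple of one of finitely
many maps.  If all blocks of \(x\) and \(gx\) are integral with contents
between \(1\) and \(E\), these multiples have bounded numerators and
denominators.  So only a finite set \(\mathcal G\) of such maps, independent
of \(X\), can relate two elements of \(\mathcal X_E\).

For \((e,x)\in\mathcal X_E\), let \(m(e,x)\geq1\) be the number of pairs
\((e',g)\) with \(g\in\mathcal G\), \(e'F\circ g=\pm eF\), and
\((e',gx)\in\mathcal X_E\).  Call these \((e',gx)\) the \emph{partners} of
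\((e,x)\).  The bounded function \(m\) depends only on \(e\), the contents
of the \(x_a\), and the class of \(x\) to a fixed modulus.  The points of
\(\Z^{r_a}\) with prescribed content and residue class satisfy the
hypothesis of \eqref{eq:convolution}.  This follows from
\eqref{eq:lattice-count} for \(P_a^2\) by M\"obius inversion, the sum being
dominated by \(\sum t^{-r_a}\).  Primitive points have positive density.
Therefore
\begin{equation}\label{eq:weighted}
 \sum_{(e,x)\in\mathcal X_E}\frac1{m(e,x)}\sim c_E\mathcal L,
 \qquad c_E>0.
\end{equation}

\smallskip
\emph{Other coincidences.}
Fix a small \(\eta>0\).  Call \((e,x)\in\mathcal X_E\) \emph{balanced} if
\[
 |x_a|\geq X^\eta\quad\text{and}\quad
 |x_a|^{N_a}\leq|P_a(x_a)|\log X\qquad(1\leq a\leq k).
\]
Apply Lemma~\ref{lem:tail}, with \(\kappa'=1/2\), to dyadic ranges of
\(|P_a|\).  It shows that the second condition fails for
\(O(Y^{s_0}(\log X)^{-1/(2N_a)})\) points with \(0<|P_a|\leq Y\), and hence
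for \(o(\mathcal L)\) pairs.  If the first condition fails, then
\(|P_a(x_a)|\ll X^{\eta N_a}\), and the sum of \(|P_a(x_a)|^{-s_0}\) over
such points is \(O(1+\eta\log X)\).  This accounts for
\(O((\eta+o(1))\mathcal L)\) pairs when \(k\geq2\), with an implied constant
independent of \(\eta\).  When \(k=1\) there are only
\(O(X^{\eta n})=o(\mathcal L)\) such pairs.

The balanced points lie in \(O((\log X)^k)\) adapted boxes, with sides at
least \(X^\eta\) and sizes \(O(X^{s_0+\eps})\).  Apply
Theorem~\ref{thm:boxes} to \(eF\) and \(\pm e'F\) on each pair of these
boxes.  Apart from \(O(X^{s_0+\eps-\eta/(2n^2)})=o(\mathcal L)\) exceptions,
a balanced pair shares its value with no balanced pair other than its
partners.  Its \(m(e,x)\) partners are distinct unless \(x\) lies in one of
finitely many proper subspaces, which excludes another \(o(\mathcal L)\)
balanced pairs.  Since \(\mathcal G\) is finite, only
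\(O((\eta+o(1))\mathcal L)\) pairs have an unbalanced partner.

It follows from \eqref{eq:weighted} that the balanced pairs take
\((c_E+O(\eta)+o(1))\mathcal L\) distinct values.  The unbalanced pairs add
\(O((\eta+o(1))\mathcal L)\) values.  Letting \(X\to\infty\) and then
\(\eta\to0\) gives \(\mathcal D_E(X)\sim c_E\mathcal L\).
\end{proof}

\subsection{Two examples in three variables}

For \(\mathfrak{sl}_4\) the dimensions are the numbers
\(abc(a+b)(b+c)(a+b+c)/12\) with positive integers \(a,b,c\).  Formula
\eqref{eq:constant} gives \(\mathcal C_{A_3}=\Gamma(1/4)^4/(2\sqrt3\,\pi)\),
so
\[
 \mathcal D_{A_3}(X)\sim\frac{\Gamma(1/4)^4}{4\sqrt3\,\pi}\,X^{1/2}.
\]

Theorem~\ref{thm:forms} also applies to forms that do not come from root
systems.  By Heron's formula, sixteen times the squared area of a triangle
with sides \(a,b,c\) is
\[
 F=(a+b+c)(-a+b+c)(a-b+c)(a+b-c).
\]
Any three factors are independent, so \(\kappa(F)=1\), and the proof of
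Lemma~\ref{lem:tail} shows that \(\vol\{|F|\leq1\}\) is finite.  By
Lemma~\ref{lem:structure}, \(|\Aut(F)|\leq2\cdot4!\).  Hence \(\Aut(F)\)
consists of the \(48\) signed permutations of \(a,b,c\).  Moreover, \(F>0\)
exactly when \(|a|,|b|,|c|\) are the sides of a triangle.  Thus, when
triangles with integer sides are ordered by area, almost every one is
determined up to congruence by its area.  Taking the last three factors as
coordinates, with Jacobian \(4\), Dirichlet's integral gives
\[
 \vol\{0<F\leq1\}=\frac84\cdot\frac{\Gamma(1/4)^3}{3\,\Gamma(3/4)}.
\]
By \eqref{eq:forms} with \(X=16A^2\), the number of distinct areas up to
\(A\) is asymptotic to
\[
 \frac{\Gamma(1/4)^3}{9\,\Gamma(3/4)}\,A^{3/2}.
\]

\end{document}
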